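# Unification of Dark Matter – Dark Energy with Scale-Independent Growth in Luminal Galileon Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a single shift-symmetric Galileon field can replace both dark components, depart from the ΛCDM expansion, and still cluster without a Jeans cutoff. Gravitational waves travel exactly at the speed of light. For a universe containing the field and baryons, we find the unique braiding for which the growing mode coincides, at every wavenumber, with that of a fluid of zero sound speed, although the field has a positive sound speed. The remaining linear dynamics reduces exactly to one decaying mode and one oscillator. A ghost-free shift-symmetric theory of this kind exists if and only if a growth-weighted average of $a^3(\rho_U+p_U)$ decreases with time. We give its Lagrangian by quadratures and prove that $0<c_s^2<1/3$ at all times, also when radiation is included. Every generalized Chaplygin history with $\alpha>0$ is realized. Without shift symmetry, every history with $\rho_U+p_U>0$ is realized, with any positive sound speed.

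## I. Introduction

The accelerated expansion of the Universe [1] and the formation of structure are attributed in the ΛCDM paradigm to two unrelated components, a cosmological constant and cold dark matter (CDM). Recent distance measurements hint at a different expansion history [2]. Since gravity probes only the total dark energy-momentum tensor, one may ask whether a single field can account for both components.

The prototype of such a unification is the generalized Chaplygin gas, $p=-A\rho^{-\alpha}$ [3]. Its sound speed produces oscillations or blow-up in the matter power spectrum unless $|\alpha|\lesssim10^{-5}$ [4]. Purely kinetic k-essence [5] has the same difficulty. Shift symmetry makes it barotropic, so a sound speed small enough for structure formation leaves an expansion indistinguishable from ΛCDM.

The usual remedy is to impose a vanishing pressure perturbation in the rest frame of the fluid. Such "silent" fluids were introduced in [6], and Kou and Lewis showed that one of them fits current data nearly as well as evolving dark energy plus CDM [7]. They can be derived from constrained scalar fields [8,9], which depart from ΛCDM through a potential that breaks the shift symmetry. Another recent proposal replaces the fluid by a solid, described by three scalars, with modified growth and a gravitational slip [10].

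Generalized Galileon theories [11] offer more freedom. Koutsoumbas, Ntrekis, Papantonopoulos and Saridakis [12] found a shift-symmetric model that passes from a matter era to acceleration without ghosts or Laplacian instabilities. They did not include baryons, and they left structure formation open. Their formulas also give a tensor speed $c_T^2=2$ in the matter era, whereas GW170817 requires $c_T=1$ to high accuracy at low redshift [13]. Diez-Tejedor, Flores and Niz [14] studied a wider class, symmetric also under $\phi\to-\phi$, and argued that it cannot cluster as CDM once baryons are present.

In this work we use the cubic term $G_3(X)\Box\phi$ of kinetic gravity braiding [15], which that mirror symmetry forbids. Through this term the baryons source the scalar field, and we show that the source can cancel the pressure gradient of the field exactly. The growing mode is then silent although the sound speed is not zero. To our knowledge this gives the first shift-symmetric single-field unification with a non-ΛCDM expansion and an exactly scale-independent growing mode. We determine all the expansion histories for which this is possible.

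Section II collects the field equations. Section III contains the general construction and the proofs. In Section IV we apply it to the Chaplygin history, and in Section V we summarize the results and their limitations.

## II. Generalized Galileon cosmology with luminal gravitational waves

We set $8\pi G=c=1$ and $X=-\partial_\mu\phi\,\partial^\mu\phi/2$, and consider

$$
S=\int d^4x\sqrt{-g}\left[\frac R2+K(\phi,X)-G_3(\phi,X)\Box\phi\right]+S_m .\tag{1}
$$

Here $S_m$ describes minimally coupled baryons and radiation, and there is no CDM. Tensor modes on a Friedmann background behave as in general relativity. With $K=K(X)$ and $G_3=G_3(X)$, (1) is the general shift-symmetric Horndeski theory with $c_T=1$ on all backgrounds [13].

For a timelike gradient, define

$$
m=\sqrt{2X},\qquad u_\mu=-\nabla_\mu\phi/m,\qquad \theta=\nabla_\mu u^\mu,\qquad \kappa=2XG_{3,X},
$$

and $h_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$. The field is an imperfect fluid [16], $T_{\mu\nu}=\rho u_\mu u_\nu+ph_{\mu\nu}+2u_{(\mu}q_{\nu)}$, with

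$$
\begin{aligned}
\rho&=2XK_{,X}-K-2XG_{3,\phi}+m\kappa\theta,\\
p&=K-2XG_{3,\phi}-\kappa u^\mu\nabla_\mu m,\qquad q_\mu=\kappa h_\mu{}^\nu\nabla_\nu m .
\end{aligned}\tag{2}
$$

On a flat Friedmann background $m=\dot\phi>0$ and $\theta=3H$. We denote the background values of $\rho$ and $p$ by $\rho_U$ and $p_U$, and write

$$
E=a^3(\rho_U+p_U),\qquad E_b=a^3\rho_b=\text{const},\qquad P_m=\rho_b+\tfrac43\rho_r .
$$

The Friedmann equations are

$$
3H^2=\rho_U+\rho_b+\rho_r,\qquad -2\dot H=E/a^3+P_m .\tag{3}
$$

The perturbations depend on the combinations

$$
\beta=-\frac{m\kappa}{2},\qquad \Theta=H+\beta,\qquad \Gamma=-\dot\Theta-\frac{P_m}{2},\qquad \mathcal M=m\frac{\partial\rho}{\partial m}+6\Theta\beta ,\tag{4}
$$

where the derivative is taken at fixed $\phi$ and $\theta$. In the notation of [18], the braiding is $\alpha_B=-2\beta/H$ and $\mathcal M=H^2(\alpha_K+\frac32\alpha_B^2)$. In the presence of perfect fluids, the conditions for the absence of ghosts and Laplacian instabilities are [17,18]

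$$
\mathcal M>0,\qquad c_s^2=\frac{2(\Gamma-\Theta\beta)}{\mathcal M}\ge0 .\tag{5}
$$

In a shift-symmetric theory the scalar equation integrates to $J\equiv mK_{,X}+3H\kappa=N/a^3$, with $N$ constant. Equation (2) then gives $\rho_U=mJ-K$ and

$$
\frac{E}{a^3}=mJ+2\beta\frac{\dot m}{m}.\tag{6}
$$

Energy conservation reads $(\partial\rho/\partial m)\dot m-6\beta\dot H=-3HE/a^3$. Using (3) and (6), it becomes

$$
\mathcal M\,\frac{\dot m}{m}=-3\left(\Theta\,mJ+\beta P_m\right).\tag{7}
$$

We now derive the linear equations for general $K$ and $G_3$, with pressureless baryons and no radiation. In the gauge $\delta\phi=0$ we write

$$
ds^2=-(1+2n)dt^2+2\partial_i\psi\,dt\,dx^i+a^2(1+2\zeta)d\mathbf x^2 .
$$

The baryons have density contrast $\delta_b$ and velocity $u^{(b)}_i=\partial_iv$, so $v$ measures their motion relative to the field. For a wavenumber $k\ne0$, (2) gives

$$
\delta\theta=3(\dot\zeta-Hn)+\frac{k^2}{a^2}\psi,\qquad 
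\delta\rho=-(\mathcal M-6\Theta\beta)n-2\beta\,\delta\theta,\qquad q_i=2\beta\,\partial_in .\tag{8}
$$

The momentum constraint is $2(Hn-\dot\zeta)=-\rho_bv-2\beta n$. The Hamiltonian constraint is $2k^2\zeta/a^2+2H\delta\theta=\rho_b\delta_b+\delta\rho$. There is no anisotropic stress, so the two Newtonian potentials are equal, $\Phi=n+\dot\psi=-\zeta-H\psi$. Adding the Euler and continuity equations of the baryons, we obtain

$$
\dot\zeta=\Theta n+\tfrac12\rho_bv,\qquad \dot v=-n,\qquad \dot\psi+H\psi+n+\zeta=0,\tag{9}
$$

$$
\dot\delta_b+3\dot\zeta+\frac{k^2}{a^2}(\psi-v)=0,\tag{10}
$$

$$
\mathcal Mn=\rho_b(\delta_b-3\Theta v)-\frac{2k^2}{a^2}(\zeta+\Theta\psi).\tag{11}
$$

The remaining Einstein equation and the scalar equation follow from the Bianchi identities. No sub-horizon or quasi-static approximation has been made.

## III. Dark matter – dark energy unification with a silent growing mode

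We call a smooth expanding solution of (3) a *unified history* if $E_b>0$, $E>0$, and $E$ tends to a constant $E_0>0$ as $t\to0$. The dark sector therefore obeys the null energy condition and starts as dust. We assume the standard behaviour at $t\to0$: $a\propto t^{2/3}$ and $H\simeq2/(3t)$ without radiation, and $a\propto t^{1/2}$ with it.

We first leave out radiation. From the history we form

$$
\tau=\frac1a\int_0^ta\,dt',\qquad D=\int_0^t\frac{\tau}{a^2}\,dt',\qquad \bar E=\frac1D\int_0^tE\dot D\,dt' .\tag{12}
$$

The function $D$ will be the growth factor, and $\bar E$ is the average of $E$ weighted by the growth. By (3),

$$
\frac{d}{dt}\left[a(1-H\tau)\right]=-a\tau\dot H=\tfrac12(E+E_b)\dot D ,
$$

and integration from $t=0$ gives

$$
\dot\tau=1-H\tau=\frac{(\bar E+E_b)D}{2a}.\tag{13}
$$

By a *silent mode* we mean a nonzero solution of (9)–(11) in which the baryons move with the field, $v\equiv0$, and which has the growing-mode initial conditions $a\psi\to0$ and $\delta_b\to0$ as $t\to0$. For such a solution (9) gives $n=0$ and $\zeta=\zeta_0=\text{const}$. Equations (9) and (10) then give

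$$
\psi=-\tau\zeta_0,\qquad \delta_b=k^2D\,\zeta_0,\qquad \Phi=-(1-H\tau)\,\zeta_0 .\tag{14}
$$

In the remaining equation (11) the wavenumber factors out, leaving

$$
1-\Theta\tau=\frac{E_bD}{2a}.\tag{15}
$$

By (13), this is equivalent to

$$
\beta=\frac{\bar ED}{2a\tau}.\tag{16}
$$

We have thus shown the following.

**(A)** *A theory of the form (1) has a silent mode on a given unified history if and only if its braiding is given by (16). The mode then exists for every $k$ and is given by (14), whatever the value of $\mathcal M$.*

Since $n=0$, the heat flux and the rest-frame pressure perturbation vanish on this mode. It is therefore exactly the growing mode of the zero-sound-speed fluid of [6,7], with the same baryon growth and lensing potential, and with $a^3\delta\rho=\bar E\,\delta_b$. The expression for $\Phi$ is the familiar super-horizon one [19], but here it holds on all scales.

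The sound speed nevertheless does not vanish. Multiplying (15) by $a$ and differentiating gives $-a\beta-a\tau\dot\Theta=a\tau\rho_b/2$, that is,

$$
\Gamma=\beta/\tau>0 .\tag{17}
$$

Substituting in (5) and using (15), we find

$$
\mathcal Mc_s^2=\frac{\beta E_bD}{a\tau}>0 .\tag{18}
$$

Thus the absence of ghosts implies the absence of Laplacian instabilities.

The mechanism can be read from the gravitational coupling of baryons well inside the sound horizon, $G_{\rm eff}/G=1+2\beta^2/(\mathcal Mc_s^2)$ [18]. By (16) and (18), it equals $1+\bar E/E_b$. The perturbation that the baryons induce in the field is precisely the one that a clustering dark fluid would have had. Both ingredients are needed: (16) cannot hold for k-essence, where $\beta=0$, and without baryons (18) forces $c_s=0$.

We next solve for arbitrary initial data, assuming (16) and $\mathcal M>0$. Introduce

$$
Z=\zeta+\Theta v,\qquad \xi=\psi-v+\tau Z .
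$$

Equations (9) give $\dot Z=-\Gamma v$ and $\dot\xi=-H\xi+(\beta-\Gamma\tau)v$. The last term vanishes by (17), so $\xi=\xi_0/a$ with $\xi_0$ constant. Using (15), the constraint (11) becomes

$$
-a^3\mathcal M\dot v=E_b\left(\delta_b+3\zeta-3Z-k^2DZ\right)-2k^2\Theta\xi_0 .\tag{19}
$$

Equation (10) reads $\frac{d}{dt}(\delta_b+3\zeta)=k^2\dot DZ-k^2\xi_0/a^3$. When we differentiate (19), the terms proportional to $Z$ therefore cancel, and we are left with

$$
\frac{d}{dt}\left(a^3\mathcal M\dot v\right)+\Gamma E_b\,(3+k^2D)\,v=-2k^2\Gamma\xi_0 .\tag{20}
$$

The gravitational potential is

$$
\Phi=-(1-H\tau)Z-\frac{H\xi_0}{a}+\beta v,\qquad \dot Z=-\Gamma v .\tag{21}
$$

The sound speed acts only through the relative velocity $v$, and the growing mode does not source $v$.

To bound $v$, set

$$
U=\Gamma E_b(3+k^2D),\qquad v_*=-\frac{2k^2\xi_0}{E_b(3+k^2D)},\qquad \|v\|^2=(v-v_*)^2+\frac{a^3\mathcal M}{U}\dot v^2 .
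$$

Equation (20) gives

$$
\frac{d}{dt}\|v\|^2=-2(v-v_*)\dot v_*-\frac{a^3\mathcal M\dot v^2}{U}\,\frac{d}{dt}\ln(a^3\mathcal MU).
$$

The factor $3+k^2D$ increases, so $|v_*|$ decreases from a value at most $2|\xi_0|/(E_bD)$. Gronwall's inequality then yields, for $t\ge t_1>0$,

$$
\|v\|(t)\le\left[\|v\|(t_1)+\frac{2|\xi_0|}{E_bD(t_1)}\right]
\exp\left[\frac12\int_{t_1}^t\max\left\{0,-\frac{d}{dt'}\ln(a^3\mathcal M\Gamma)\right\}dt'\right].\tag{22}
$$

**(B)** *With the braiding (16) and $\mathcal M>0$, the linear scalar dynamics reduces exactly to the silent mode, the decaying mode $\xi_0/a$, and the oscillator (20). The amplification of the oscillator obeys (22), in which the exponential factor is independent of $k$.*

We now impose shift symmetry. Define

$$
s=1-\frac{E}{\bar E},\qquad\text{so that}\qquad \frac{\dot{\bar E}}{\bar E}=-s\,\frac{\dot D}{D}.\tag{23}
$$

We always have $s<1$, and $s>0$ means that $\bar E$ decreases.

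Suppose that a shift-symmetric theory with $\mathcal M>0$ realizes the history and satisfies (16). Multiplying (6) by $a\tau/m$ gives $\frac{d}{dt}(\bar ED/m)=N\dot D$. Hence

$$
m=\frac{\bar ED}{ND+C}.
$$

Since $m>0$ and $D\to0$ at early times, the constant $C$ is non-negative. If $C>0$, then

$$
\frac{\dot m}{m}=\frac{\dot D}{D}\left(\frac{E}{\bar E}-\frac{ND}{ND+C}\right)>0
$$

near $t=0$. Also, since $0<\Theta\tau<1$,

$$
\frac{\Theta\,mJ}{\beta\rho_b}=\frac{2a\,\Theta\tau\,N}{E_b(ND+C)}\to0 .
$$

The right-hand side of (7) is then negative near $t=0$, which gives $\mathcal M<0$, a contradiction.

Thus $C=0$, $N>0$ and $m=\bar E/N$. The right-hand side of (7) is now negative at all times, so $\mathcal M>0$ requires $\dot m<0$, that is, $s>0$. Rescaling $\phi$ so that $N=E_0$, the relations $K=mJ-\rho_U$ and $\kappa=-2\beta/m$ fix the Lagrangian:

$$
\boxed{\;X=\frac{\bar E^2}{2E_0^2},\qquad K=\frac{\bar E}{a^3}-\rho_U,\qquad G_{3,X}=-\frac{E_0^3\,D}{a\,\tau\,\bar E^2}\;}\tag{24}
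$$

Conversely, suppose that $s>0$. Then $X(t)$ is strictly monotonic with nonzero derivative, so (24) defines smooth functions $K(X)$ and $G_3(X)$ parametrically. With $m=\bar E/E_0$ their braiding is (16), and (23) gives

$$
\kappa\dot m=-2\beta\frac{\dot m}{m}=\frac{\bar E-E}{a^3}.
$$

Differentiating $K$ and using $\dot\rho_U=-3HE/a^3$, we obtain

$$
\dot K=\dot m\,\frac{E_0}{a^3}-3H\,\frac{\bar E-E}{a^3}=\dot m\left(\frac{E_0}{a^3}-3H\kappa\right).
$$

Since $\dot K=mK_{,X}\dot m$, the current is $J=E_0/a^3$, so the scalar equation holds. The density is $mJ-K=\rho_U$ and the pressure is $K-\kappa\dot m=p_U$. Hence the history is an exact solution.

Finally, (7) and (18) give

$$
\mathcal M=\frac{3\beta}{s\tau}\left(2\Theta\tau+a^2DP_m\right),\qquad 
c_s^2=\frac s3\;\frac{E_bD/a}{2\Theta\tau+a^2DP_m}.\tag{25}
$$

Both are positive, and $c_s^2<s/3$ because $a^2P_m\ge E_b/a$. Without radiation, (15) reduces these expressions to

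$$
\mathcal M=\frac{6\Gamma}{s},\qquad c_s^2=\frac{s\,E_bD}{6a}.\tag{26}
$$

This proves our main result.

**(C)** *A unified history without radiation is realized by a ghost-free shift-symmetric theory (1) with a silent mode if and only if $E<\bar E$ at all times. On the range of $X$ that the solution visits, the theory is given by (24), uniquely up to a rescaling of $\phi$ and an additive constant in $G_3$. It has $c_T=1$ and $0<c_s^2<1/3$ at all times.*

The criterion holds whenever $E$ is strictly decreasing. For a barotropic history $\dot E=-3H(dp_U/d\rho_U)E$, so every such history with $dp_U/d\rho_U>0$ is included, however large this derivative is.

The construction extends through the radiation era. In that case we replace (12) by the solution of

$$
\dot D=\frac{\tau}{a^2},\qquad \dot\tau=\frac{(\bar E+E_b)D}{2a},\qquad \frac{d}{dt}(\bar ED)=E\dot D ,\tag{27}
$$

with $D\to1$, $\tau\to0$ and $\bar E\to E_0$ as $t\to0$. These are the sub-horizon growth equations of a silent fluid and baryons when radiation does not cluster, and for constant $E$ they give the Mészáros growing mode [20].

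The system is linear in $(D,\tau,\bar ED)$ with positive coefficients. For $a\propto t^{1/2}$ the iterated integral $\int dt\,a^{-2}\int dt'\,a^{-1}$ is $O(t^{1/2})$. Picard iteration therefore converges near $t=0$ to a positive solution, which extends to all times.

We again choose $\beta$ as in (16). Then $\dot\beta=E/(2a^3)-\beta(H+\dot\tau/\tau)$, and (3) gives

$$
\Gamma-\Theta\beta=\beta\left(\frac{\dot\tau}{\tau}-\beta\right)=\frac{\beta E_bD}{2a\tau}.
$$

This is (18) again. The verification of (24) and the derivation of (25) used only (7), (16), (18) and (27). Hence, *whenever $s>0$, the theory (24) realizes the history with radiation exactly, with $\mathcal M>0$ and $0<c_s^2<1/3$ in every era.*

While radiation perturbations matter, statement (A) does not apply. However, (8) holds for any matter content, and (25) gives $\mathcal M>6\Theta\beta/s$. Therefore

$$
|n|\le\frac{s}{1-s}\;\frac{|\delta\rho+2\beta\,\delta\theta|}{6\Theta\beta}.\tag{28}
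$$

The heat flux and the pressure perturbation of the field are linear in $n$ and $\dot n$, and $s\to0$ at early times. This is how the field approaches CDM in the early Universe, when the baryons do not move with it.

Shift symmetry does restrict the expansion. If we subtract the early CDM density and define $\rho_{DE}=\rho_U-E_0/a^3$, then $E<\bar E<E_0$ gives $\rho_{DE}+p_U<0$. The apparent dark energy is always phantom, although the field obeys the null energy condition. Histories with $w_{DE}>-1$ today, such as the best fits in [2,7], therefore have no ghost-free shift-symmetric silent realization.

They do have one when the symmetry is dropped. Following the usual reconstruction method [21], take $\phi=t$ and

$$
K=p_U+\left(\frac{E}{a^3}+6H\beta\right)\left(X-\tfrac12\right)+\lambda\left(X-\tfrac12\right)^2,\qquad G_3=-2\beta\left(X-\tfrac12\right),\tag{29}
$$

with $\beta$ given by (16) and all coefficients regarded as functions of $\phi$. At $X=1/2$, (2) returns $\rho_U$, $p_U$ and $\beta$. The free function $\lambda(\phi)$ enters $\mathcal M$ as the additive term $2\lambda$, so $\mathcal M(t)$ can be chosen at will. By (18), *every unified history without radiation is realized with a silent mode and any prescribed $c_s^2(t)>0$.* This includes $c_s=1$.

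We close this section by showing that the silent mode extends to exact nonlinear solutions, again without radiation. Consider the Szekeres–Szafron metric [22]

$$
ds^2=-dt^2+a^2\left(W^2dx^2+dy^2+dz^2\right),\qquad W=1-f(x)\left[D(t)+\tfrac12(y^2+z^2)\right],\tag{30}
$$

with $f$ arbitrary and $\phi$ equal to its background value. We work in the region where $W>0$ and $f(y^2+z^2)<2$.

In the orthonormal frame the Einstein tensor is diagonal, because $\dot W_{,y}=\dot W_{,z}=W_{,yz}=0$. Its components are

$$
G_{\hat0\hat0}=3H^2+\frac{2f(1-H\tau)}{a^2W},\qquad G_{\hat x\hat x}=p_U,\qquad 
G_{\hat y\hat y}=G_{\hat z\hat z}=p_U+\frac fW\left(\ddot D+3H\dot D-\frac1{a^2}\right).
$$

The last bracket vanishes by (12). By (2), the field has no heat flux, pressure $p_U$, and density $\rho_U+2\beta\tau f/(a^2W)$. The baryon density $E_ba^{-3}(1+fD/W)$ is conserved, since its product with $a^3W$ is independent of time.

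The only remaining equation is $1-H\tau=\beta\tau+E_bD/(2a)$, which is (15). The scalar equation follows from the Bianchi identity. Thus the field and the baryons collapse together into pancakes, with a density contrast $fD/W$ that becomes arbitrarily large as $W\to0$.

## IV. A specific model

We apply these results to the generalized Chaplygin history

$$
\rho_U=\left(A+Ba^{-\sigma}\right)^{1/(1+\alpha)},\qquad p_U=-A\rho_U^{-\alpha},\qquad \sigma=3(1+\alpha),\tag{31}
$$

with $A,B>0$. Its equation of state goes from $w_U=0$ to $w_U=-1$, like that of [12], and

$$
E=E_0\left(1+\frac ABa^\sigma\right)^{-\alpha/(1+\alpha)},\qquad E_0=B^{1/(1+\alpha)} .
$$

For every $\alpha>0$ this function is strictly decreasing. Hence (24) gives a shift-symmetric theory that is stable and subluminal from the radiation era to the de Sitter future. This holds even for $\alpha>1$, where the perfect fluid becomes superluminal. When radiation is negligible the growing mode is (14), so it shows none of the oscillations that lead to the bound of [4].

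Since $\bar E<E_0$, we have at all times

$$
3c_s^2<s<1-\frac E{E_0}\le\frac{\alpha}{1+\alpha}\,\frac AB\,a^\sigma .\tag{32}
$$

For example, take $\alpha=0.1$ and $A/B=3$, with $a=1$ today. Then $s<10^{-10}$ for $a\le10^{-3}$, so the quantity (28) is strongly suppressed up to recombination.

The rest of this section works to leading order in the matter era. Let $\Omega_c$ and $\Omega_b$ be the fractions of the density in the field and in baryons, with $\Omega_c+\Omega_b=1$. Equations (12), (16), (23) and (26) give

$$
\tau=\frac{2}{5H},\quad D=\frac{2}{5a^2H^2},\quad \alpha_B=-3\Omega_c,\quad s=\frac{3\alpha}{\sigma+1}\frac ABa^\sigma,\quad c_s^2=\frac{\Omega_bs}{5}.\tag{33}
$$

Realistic initial data are not purely silent, because the baryons lag behind the dark component at decoupling. Once the decaying modes have died out, and while the mode is still outside the sound horizon, this leaves a constant offset $\Delta=\delta_b-\delta_m$. Here $\delta_m=k^2DZ$ is the total density contrast. By (19), the offset sets $-a^3\mathcal M\dot v=E_b\Delta$.

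For $k\gg aH$ we have $a^3\mathcal M\propto a^{-\sigma}$, and (20) with $\xi_0=0$ is a Bessel equation. The solution generated by $\Delta$ is

$$
v\propto\eta^\nu J_\nu(\eta),\qquad \eta=\frac{2c_sk}{(\sigma+1)aH},\qquad \nu=\frac{2\sigma+3}{2\sigma+2}.
$$

At $\eta\ll1$ it is normalized by $\beta v=-c_s^2\Delta/(\sigma+\frac32)$. Comparing with the silent potential $\Phi_0=-\frac32(aH/k)^2\delta_m$, we find

$$
\frac{\beta v}{\Phi_0}=\frac{(\sigma+1)^2}{3(2\sigma+3)}\;\eta^2j(\eta)\,\frac{\Delta}{\delta_m},\tag{34}
$$

where $j(\eta)\propto\eta^{-\nu}J_\nu(\eta)$ and $j(0)=1$.

After the mode enters the sound horizon at $\eta=1$, the envelope of (34) scales as $a^{\sigma/4-1}$. It does not grow if $\alpha\le1/3$. The accompanying shift of $Z$, which is $-\frac52\int\beta v\,d\ln a$, is of the same order. For $0<\alpha\le1/3$ the fractional correction to the potential in the matter era is therefore bounded by a $k$-independent constant times the value of $|\Delta/\delta_m|$ at entry. In the perfect-fluid model, by contrast, entry changes the potential at order one.

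As a rough estimate, baryons released unperturbed and at rest at $a_d\simeq10^{-3}$ give $|\Delta/\delta_m|\simeq3a_d/a$. This is a few per cent or less for modes that enter at $a\gtrsim0.1$.

## V. Conclusions

We have constructed unified dark sectors in the luminal subclass of generalized Galileon theories. The model of [12] reproduced a unified background and satisfied the local stability conditions. The theories (24) do so for an infinite family of histories, with $c_T=1$, with baryons and radiation, and with a subluminal scalar. In addition, when radiation is negligible, their growing mode is known exactly and has no Jeans cutoff.

Earlier single-field unifications obtained this last property by making the sound speed zero or negligible, and then had to break the shift symmetry to depart from ΛCDM. With the braiding (16) neither step is necessary. The condition $E<\bar E$ identifies exactly the histories for which the symmetry can be kept. The others, including those that cross the phantom divide, are covered by (29).

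The construction has limitations. The braiding is tuned to the expansion history and to the baryon fraction, and the Lagrangian is fixed only on the range of $X$ visited by the background. We have made no fit to data, and the estimates at the end of Section IV do not replace a Boltzmann calculation.

The solutions (30) describe a special type of collapse, and we have not shown that the field forms galactic halos, where Vainshtein screening may alter the mechanism. Finally, the braiding is of order unity, a regime in which gravitational waves of large amplitude can destabilize the scalar [23]. Our stability results concern linear perturbations of the Friedmann background, and these nonlinear questions remain open.

## References

[1] A. G. Riess et al., Astron. J. **116**, 1009 (1998); S. Perlmutter et al., Astrophys. J. **517**, 565 (1999).

[2] DESI Collaboration, arXiv:2503.14738.

[3] A. Y. Kamenshchik, U. Moschella and V. Pasquier, Phys. Lett. B **511**, 265 (2001); M. C. Bento, O. Bertolami and A. A. Sen, Phys. Rev. D **66**, 043507 (2002).

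[4] H. Sandvik, M. Tegmark, M. Zaldarriaga and I. Waga, Phys. Rev. D **69**, 123524 (2004).

[5] R. J. Scherrer, Phys. Rev. Lett. **93**, 011301 (2004); D. Giannakis and W. Hu, Phys. Rev. D **72**, 063502 (2005).

[6] R. R. R. Reis, I. Waga, M. O. Calvão and S. E. Jorás, astro-ph/0306004; L. Amendola, I. Waga and F. Finelli, astro-ph/0509099.

[7] R. Kou and A. Lewis, arXiv:2509.16155.

[8] E. A. Lim, I. Sawicki and A. Vikman, JCAP **05** (2010) 012.

[9] J. de Cruz Pérez, D. Jaramillo-Garrido, A. L. Maroto and P. Martín-Moruno, arXiv:2607.19494.

[10] J. Beltrán Jiménez, M. Pérez Garrote, F. A. Teppa Pannia and S. Tsujikawa, arXiv:2606.27290.

[11] G. W. Horndeski, Int. J. Theor. Phys. **10**, 363 (1974); C. Deffayet, X. Gao, D. A. Steer and G. Zahariade, Phys. Rev. D **84**, 064039 (2011).

[12] G. Koutsoumbas, K. Ntrekis, E. Papantonopoulos and E. N. Saridakis, arXiv:1704.08640.

[13] B. P. Abbott et al., Astrophys. J. Lett. **848**, L13 (2017); P. Creminelli and F. Vernizzi, arXiv:1710.05877; J. M. Ezquiaga and M. Zumalacárregui, arXiv:1710.05901.

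[14] A. Diez-Tejedor, F. Flores and G. Niz, arXiv:1803.00014.

[15] C. Deffayet, O. Pujolàs, I. Sawicki and A. Vikman, JCAP **10** (2010) 026.

[16] O. Pujolàs, I. Sawicki and A. Vikman, JHEP **11** (2011) 156.

[17] A. De Felice and S. Tsujikawa, JCAP **02** (2012) 007.

[18] E. Bellini and I. Sawicki, JCAP **07** (2014) 050.

[19] E. Bertschinger, Astrophys. J. **648**, 797 (2006).

[20] P. Mészáros, Astron. Astrophys. **37**, 225 (1974).

[21] J. Kennedy, L. Lombriser and A. Taylor, Phys. Rev. D **96**, 084051 (2017).

[22] P. Szekeres, Commun. Math. Phys. **41**, 55 (1975); D. A. Szafron, J. Math. Phys. **18**, 1673 (1977); N. Meures and M. Bruni, Phys. Rev. D **83**, 123519 (2011).

[23] P. Creminelli, G. Tambalo, F. Vernizzi and V. Yingcharoenrat, JCAP **05** (2020) 002.
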